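\documentclass[12pt,fleqn]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\epe}{\varepsilon'/\varepsilon}
\newcommand{\Bs}{B_6^{(1/2)}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Dispersive Estimate of $\varepsilon'/\varepsilon$}\\[3ex]
{\sc Abstract}
\end{center}
{\footnotesize
The largest uncertainty in the standard model value of $\epe$ is the $K\to\pi\pi$ matrix element of the gluon penguin $Q_6$. We derive a finite-energy sum rule that fixes the non-factorizable part of its $K\to\pi$ coupling from the measured $K\pi$ phase shift, with matching to the NDR operator at $O(\alpha_s)$. After a one-loop chiral conversion to $K\to\pi\pi$, and with no fitted parameter, we obtain
$$\Bs(1.3\ {\rm GeV})=1.36\pm0.28\, .$$
This is independent of the lattice determination, has comparable accuracy, and agrees with it. The two together give
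$$\epe=(17.4\pm5.1)\times10^{-4}\quad\mbox{or}\quad(13.9\pm4.3)\times10^{-4}$$
for the octet or nonet treatment of isospin breaking. The previous errors for the same inputs were $6.1\times10^{-4}$ and $5.2\times10^{-4}$. The result contains both the suppression of $Q_6$ found in dual QCD and its enhancement by final-state interactions. It relies on quark--hadron duality at $1.45$ GeV and on the chiral expansion, so its errors are estimates and not bounds.}

\section{Introduction}

Direct $CP$ violation in kaon decays is experimentally established. The average of NA48 and KTeV \cite{exp} is
\begin{equation}
{\rm Re}\,(\epe)=(16.6\pm2.3)\times10^{-4}\, .
\end{equation}
The theory is less precise, because the result is a difference between gluon and electroweak penguin amplitudes.

Bertolini, Eeg and Fabbrichesi \cite{BEF} evaluated these amplitudes in the chiral quark model. They found values between $-50\times10^{-4}$ and $14\times10^{-4}$, or $(4\pm5)\times10^{-4}$ with restricted inputs. The electroweak penguins have since been computed accurately on the lattice, and the main uncertainty now lies in $Q_6$. The present estimates are
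\begin{equation}
10^4\,\epe=\left\{\begin{array}{ll}
21.7\pm8.4 & \mbox{lattice \cite{RBC}},\\
17.4\pm6.1 & \mbox{lattice, octet isospin breaking \cite{ABB}},\\
13.9\pm5.2 & \mbox{lattice, nonet isospin breaking \cite{ABB,BG9}},\\
14\pm5 & \mbox{chiral perturbation theory \cite{CGPR}}.
\end{array}\right.\label{status}
\end{equation}
A recent summary is given in ref.~\cite{status}. A preliminary continuum extrapolation \cite{Tomii} agrees with these values and has a larger error.

The analytic approaches disagree about $Q_6$. In dual QCD, non-factorizable meson loops suppress it by a logarithm of the cutoff \cite{BG}. In chiral perturbation theory its coupling is taken at $N_c=\infty$, and the amplitude is enhanced by $\pi\pi$ rescattering \cite{FSI,PPS,CGPR}. The lattice finds an enhancement, whose origin ref.~\cite{ABB} leaves open.

Several earlier works are close to ours. The factorized $Q_6$ amplitude is known to be governed by scalar form factors \cite{scalar}. Its $1/N_c$ corrections have been computed with cutoffs and with hadronic models \cite{oneN}, and QCD sum rules of a different kind were used in ref.~\cite{SR}. Dispersion relations for $K\to\pi\pi$ were set up in refs.~\cite{BCKO,BCM}; they leave the normalization as an unknown subtraction constant.

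We fix this normalization by giving the operator a large momentum. The two mesons then leave it with a large invariant mass, and factorization can be corrected perturbatively, as in $B$ decays \cite{BBNS}. Analyticity carries this information down to low energy.

From the literature we take
\begin{itemize}
\item the Wilson coefficients, the other matrix elements and the isospin-breaking corrections, as collected in ref.~\cite{ABB};
\item the $K\pi$ phase shift and the one-loop $K\to\pi\pi$ amplitude.
\end{itemize}
The elements that, to our knowledge, are new are
\begin{itemize}
\item a sum rule for the $K\to\pi$ coupling of $Q_6$, in which an integral over data replaces the cutoff logarithm;
\item its $O(\alpha_s)$ term, which ties the result to a definite scale and $\gamma_5$-scheme;
\item the resulting second determination of $Q_6$, which lowers the error of the gluon-penguin term in $\epe$ from 22\% to 17\%.
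\end{itemize}
The sum rule alone is slightly less precise than the lattice. The gain over \eqref{status} comes from the independence of the two.

Section 2 recalls the short-distance formulas and section 3 derives the matrix element. Sections 4 and 5 give the inputs and the value of $\Bs$. Section 6 examines the approximations and section 7 contains the estimate. The one-loop calculation and a table of inputs are in the appendices. All our numbers are obtained by hand from the formulas and tables given.

\section{The Effective Lagrangian and the Short-Distance Coefficients}

Below the charm threshold
\begin{equation}
{\cal L}_{\Delta S=1}=-\frac{G_F}{\sqrt2}V_{ud}V_{us}^*\sum_{i=1}^{10}\left[z_i(\mu)+\tau y_i(\mu)\right]Q_i(\mu)\, ,
\end{equation}
in the operator basis of ref.~\cite{BEF} and the NDR scheme. With $S_{ab}=\bar ab$ and $P_{ab}=\bar a\,i\gamma_5b$, the gluon penguin is
\begin{equation}
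Q_6=-2\sum_{q=u,d,s}(S_{sq}-iP_{sq})(S_{qd}+iP_{qd})\, .\label{Q6}
\end{equation}
We define
\begin{equation}
b_K=\frac{m_K^2}{m_s+m_d}\, ,\quad b_\pi=\frac{m_\pi^2}{m_u+m_d}\, ,\quad G_K=f_Kb_K\, ,\quad G_\pi=f_\pi b_\pi\, ,
\end{equation}
where $f_\pi=\sqrt2F_\pi=130.4$ MeV and $G_{K,\pi}$ are the couplings of the mesons to $P_{ab}$. The factor $\Bs$ is defined by
\begin{equation}
\langle Q_6\rangle_0=-4b_K^2(f_K-f_\pi)\,\Bs\, .\label{defB}
\end{equation}

Equation (27) and table 1 of ref.~\cite{ABB} read
\begin{align}
\epe&={\rm Im}\,\lambda_t\left[1.017\,(1-\hat\Omega_{\rm eff})\,{\cal P}-4.64\right],\label{master}\\
{\cal P}&=-3.37+16.98\,\Bs(1.3\ {\rm GeV})\, .\label{P}
\end{align}
Here ${\cal P}$ is the scale-independent gluon-penguin term. The constant $-3.37$ comes from $Q_{3,4,5}$, and $-4.64$ from the electroweak penguins. The lattice gives $\Bs(1.3\ {\rm GeV})=1.36\pm0.23$.

\section{The Hadronic Matrix Element}

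\subsection{The $K\to\pi$ Form Factor}

Let $t=(p-p')^2$, $\Delta=m_K^2-m_\pi^2$, and
\begin{equation}
H(t)=\langle\pi^+(p')|Q_6(0)|K^+(p)\rangle\, ,\qquad
f(t)=\frac{\langle\pi^+(p')|\bar sd|K^+(p)\rangle}{\langle\pi^+|\bar sd|K^+\rangle_{t=0}}\, .
\end{equation}
The function $f$ is the normalized scalar form factor of $K_{\ell3}$ decay. Its value $C=f(\Delta)$ is fixed by the Callan--Treiman theorem.

Adding a multiple of $\bar s(1-\gamma_5)d$ to $Q_6$ leaves the physical decay unchanged, since this operator is a total divergence \cite{Bernard}. It does add a multiple of $f$ to $H$. We therefore study the invariant combination
\begin{equation}
W=-\frac{H(0)-H(\Delta)/C}{2G_KG_\pi}\, .\label{W}
\end{equation}
If the added term is chosen to cancel the $K\to{\rm vacuum}$ amplitude, the soft-pion theorem makes $H(\Delta)$ vanish as $m_\pi\to0$. Thus $W$ is proportional to the usual subtracted $K\to\pi$ amplitude.

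At $N_c=\infty$ the two densities in \eqref{Q6} factorize. The $PP$ term gives the constant $-2G_KG_\pi$. The $SS$ term gives quark condensates times the scalar form factor, which drops out of \eqref{W}. Hence $W=1-1/C$ in this limit.

\subsection{Large Momentum Transfer}

At large $-t$ the form factor follows from collinear factorization. The leading term is again $-2G_KG_\pi$, in which $Q_6$ acts on all four valence quarks. One-gluon exchange between the two densities vanishes by colour. Accordingly, in NDR there is no $O(\alpha_s)$ vertex correction to this term once $G_{K,\pi}$ are taken in the $\overline{\rm MS}$ scheme \cite{BBNS}.

The remaining correction is the closed loop of the three light flavours. For a gluon of momentum $k$ it adds to $Q_6$ the vertex \cite{BBNS}
\begin{equation}
\frac{\alpha_s}{4\pi}\left[\ln\frac{-k^2}{\mu^2}-\frac53\right]\left(Q_4+Q_6-\frac{Q_3+Q_5}{3}\right).\label{peng}
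\end{equation}
The gluon must turn the $u$ quark of the kaon, with momentum fraction $x$, into that of the pion, with fraction $y$. Therefore $k^2=xyt$, and the colour projection gives a factor $8/9$.

We use asymptotic distribution amplitudes. For $Q_{5,6}$ they are flat, so $\langle\ln xy\rangle=-2$. For $Q_{3,4}$ they are $6x(1-x)$, so $\langle\ln xy\rangle=-5/3$, and the factorized amplitude is $f_Kf_\pi\,p\cdot p'\simeq-f_Kf_\pi t/2$. It follows that
\begin{align}
H(t)&=-2G_KG_\pi\left[1+c\,f(t)+n(t)+r(t)\right],\label{OPE}\\
n(t)&=\kappa\left[\ln\frac{-t}{\mu^2}-\frac{11}3\right]+\frac{\kappa\,t}{4b_Kb_\pi}\left[\ln\frac{-t}{\mu^2}-\frac{10}3\right],\qquad\kappa=\frac{2\alpha_s}{9\pi}\, .\label{n}
\end{align}
The constant $c$ will not be needed. Equation \eqref{OPE} defines the remainder $r$. It contains the higher perturbative and power corrections, and it vanishes identically at $N_c=\infty$.

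\subsection{The Sum Rule}

Both $Q_6$ and $\bar sd$ are Lorentz scalars of isospin $1/2$. Above $s_{\rm th}=(m_K+m_\pi)^2$ they couple to the same $K\pi$ partial wave, with phase shift $\delta$. We make two assumptions that are usual in the analysis of $K_{\ell3}$ decays \cite{BOPS}:
\begin{itemize}
\item this wave is elastic up to $s_0=2.1$ GeV$^2$, the $K\eta'$ threshold;
\item $f$ has no zero in the disc $|t|\le s_0$.
\end{itemize}
By Watson's theorem $H$ and $f$ have the same phase on the cut, modulo $\pi$. Their ratio has no discontinuity and is analytic in the whole disc. Cauchy's formula at $t=0$ and $t=\Delta$ then gives
\begin{equation}
W=L\left[1+cf+n+r\right],\qquad L[g]\equiv-\Delta\oint_{|s|=s_0}\frac{ds}{2\pi i}\,\frac{g(s)}{f(s)\,s\,(s-\Delta)}\, .
\end{equation}

The two residues cancel in $L[f]$, so $c$ disappears. To evaluate $L[1]$ we shrink the circle onto the two poles and the cut of $1/f$, where ${\rm Im}\,(1/f)=-\sin\delta/|f|$. The result is
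\begin{equation}
W=1-\frac1C-{\cal I}+L[n]+L[r]\, ,\label{SR}
\end{equation}
with
\begin{equation}
{\cal I}=\frac{\Delta}{\pi}\int_{s_{\rm th}}^{s_0}\frac{\rho(s)\,ds}{s\,(s-\Delta)}\, ,\qquad\rho=\frac{\sin\delta}{|f|}\, .\label{I}
\end{equation}
Under the two assumptions, \eqref{SR} is an identity. Our duality approximation is to drop $L[r]$. Factorization is thus needed only at $|t|=s_0$, and the rescattering below that scale is included to all orders.

For $L[n]$, put $s=-s_0e^{i\theta}$ with $|\theta|<\pi$, and write $[f(s)(s-\Delta)]^{-1}=\sum_ka_ks^k$ on the circle. The same contour deformation gives
\begin{equation}
a_0=-\frac{W_0}{\Delta}\, ,\quad W_0\equiv1-\frac1C-{\cal I}\, ,\qquad a_{-1}=\frac1C+\frac1\pi\int_{s_{\rm th}}^{s_0}\frac{\rho\,ds}{s-\Delta}\, .
\end{equation}
The angular average of $i\theta s^k$ is $s_0^k/k$ for $k\ne0$, and zero for $k=0$. Keeping $a_0$ and $a_{-1}$, with $\ell=\ln(s_0/\mu^2)$,
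\begin{equation}
L[n]\simeq\kappa\left(\ell-\frac{11}3\right)W_0+\kappa\Delta\left[\frac{a_{-1}}{s_0}-\frac{(\ell-10/3)\,a_{-1}+a_0s_0}{4b_Kb_\pi}\right].\label{Ln}
\end{equation}

\subsection{From $K\to\pi$ to $K\to\pi\pi$}

With the strong phase removed, define $E$ by
\begin{equation}
\langle Q_6\rangle_0=\frac2{f_\pi}\left[H(0)-\frac{H(\Delta)}C\right]E\, .\label{E}
\end{equation}
The octet coupling of $Q_6$ cancels in $E$, and $E=1$ at lowest order in the chiral expansion \cite{Bernard}.

For the loops it is enough to consider the operator ${\cal O}=F^4(\partial_\mu U^\dagger\partial^\mu U)_{32}$, where $F$ is $F_\pi$ in the chiral limit. Its decay amplitude is $\sqrt2F_\pi\Delta\,(1+\Delta_L)$. At the chiral scale $\nu=0.77$ GeV one has \cite{PPS}
\begin{equation}
\Delta_L=0.27+0.47\,i\, ,
\end{equation}
and the real part moves by $\pm0.05$ for $0.6<\nu<1$ GeV. In appendix A we find for the same operator
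\begin{equation}
H(0)-H(\Delta)/C=F^2\Delta\,(1+\delta_H)\, ,\qquad\delta_H=-0.021\, .
\end{equation}
Let $T_P=m_P^2\ln(m_P^2/\nu^2)/16\pi^2$. Since $F_\pi^2=F^2-2T_\pi-T_K$ at one loop,
\begin{equation}
E=1+{\rm Re}\,\Delta_L-\frac{2T_\pi+T_K}{F_\pi^2}-\delta_H+E_{\rm ct}=1.547+E_{\rm ct}\, .\label{Eloop}
\end{equation}

As in refs.~\cite{PPS,CGPR}, we take the $O(p^4)$ counterterm from the large-$N_c$ limit. Let $\Phi$ be the normalized scalar form factor of the pion. For $m_\pi\to0$, factorization of the parity-odd part of \eqref{Q6} gives
\begin{equation}
\langle Q_6\rangle_0=-\frac{2G_KG_\pi}{f_\pi}\left[\Phi(m_K^2)-\frac1C\right],\qquad E=\frac{C\,\Phi(m_K^2)-1}{2\,(C-1)}\, .
\end{equation}
With a single scalar multiplet, $\Phi(m_K^2)=C$ and $E=(1+C)/2$. To first order in $1-1/C$, whose part free of elastic rescattering is $W_0$, this gives $E_{\rm ct}=W_0/2\simeq0.07$.

We assign three errors to $E$:
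\begin{itemize}
\item $0.18$ from $0.6<\nu<1$ GeV, adding linearly $0.05$ from $\Delta_L$ and $0.13$ from the other loops;
\item $0.05$ for $SU(3)$ breaking in the scalar multiplet;
\item $0.07$ for higher orders, the change when the absorptive part is kept in the modulus.
\end{itemize}
Altogether
\begin{equation}
E=1.62\pm0.20\, .\label{Eval}
\end{equation}
For comparison, the dispersive solution of ref.~\cite{BCKO} gives the corresponding ratio as $1.5\,(1+0.76X)$. There $X$ is an undetermined correction, varied between $\pm0.3$. Our value amounts to $X\simeq0.1$.

\section{The Input Parameters}

The Callan--Treiman relation is $C=f_K/[f_\pi f_+(0)]+\Delta_{\rm CT}$. With the values in appendix B,
\begin{equation}
C=1.23\pm0.01\, ,\qquad1-1/C=0.187\, .
\end{equation}

We take $\delta$ from the constrained fit of Pel\'aez and Rodas (eqs.~(13)--(21) and tables II and III of ref.~\cite{PR}), with their masses, so that $\Delta=0.2265$ GeV$^2$. In this fit the elasticity stays above $0.98$ for $s<s_0$, which supports our first assumption. Table 1 lists the phase at a set of nodes $s_j$.

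The modulus of $f$ follows from the twice-subtracted representation \cite{BOPS}
\begin{equation}
\ln f(t)=\frac t\Delta\ln C+\frac{t(t-\Delta)}\pi\int_{s_{\rm th}}^\infty\frac{\delta(s)\,ds}{s(s-\Delta)(s-t-i0)}\, .
\end{equation}
We interpolate $\delta$ linearly between the nodes and set $\delta=\pi$ above 3 GeV$^2$. If $c_j$ is the jump of $d\delta/ds$ at $s_j$, the integral is elementary:
\begin{equation}
\ln|f(t)|=\frac t\Delta\left[\ln C-K(\Delta)\right]+K(t)\, ,\quad K(t)=\sum_j\frac{c_j}\pi(s_j-t)\ln\left|1-\frac t{s_j}\right|.
\end{equation}
We find $K(\Delta)=0.038$, in agreement with the value $0.040\pm0.004$ of the same quantity in ref.~\cite{BOPS}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s_j$ (GeV$^2$) & $\delta$ (degrees) & $|f|$ & $\rho$ & $w=\ln(1-\Delta/s_j)$\\
\hline
0.404 & 0 & & 0 & $-0.822$\\
0.43 & 6.6 & 1.85 & 0.062 & $-0.748$\\
0.6 & 25.4 & 2.05 & 0.210 & $-0.474$\\
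0.8 & 40.4 & 2.05 & 0.316 & $-0.333$\\
1.0 & 49.7 & 2.04 & 0.375 & $-0.257$\\
1.3 & 61.0 & 2.19 & 0.399 & $-0.191$\\
1.7 & 81.9 & 2.72 & 0.364 & $-0.143$\\
1.9 & 102.9 & 3.14 & 0.310 & $-0.127$\\
2.1 & 135.1 & 2.91 & 0.243 & $-0.114$\\
\hline
2.3 & 156.7 & & & \\
2.6 & 170.7 & & & \\
3.0 & 180 & & & \\
\hline
\end{tabular}
\end{center}
\caption{The $I=1/2$ $S$-wave $K\pi$ phase and the integrand of the sum rule. The last three nodes enter only through $|f|$, and the last phase is imposed.}
\end{table}

Since ${\cal I}=\int\rho\,dw/\pi$, the trapezoidal rule gives
\begin{equation}
{\cal I}=0.0496\, ,\qquad W_0=0.137\, ,\qquad a_{-1}=1.01\, .
\end{equation}
A shift of the phase by $2^\circ$ changes ${\cal I}$ by $0.003$. A shift by $\pi/2$ above 3 GeV$^2$ changes it by $0.002$. The error of $C$ changes $W_0$ by $0.008$.

\section{The Factor $\Bs$}

We work at $\mu=1.3$ GeV, close to $\sqrt{s_0}$, where $\kappa=0.0269$ and $4b_Kb_\pi=19.9$ GeV$^2$. Equation \eqref{Ln} gives
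\begin{equation}
L[n]=-0.0128+0.0029+0.0014=-0.0085\, .
\end{equation}
The omitted coefficients $a_1$ and $a_{-2}$ contribute about $0.001$. Therefore $W=0.129$.

Combining \eqref{defB}, \eqref{W} and \eqref{E},
\begin{equation}
\Bs=\frac{b_\pi}{b_K}\,\frac{f_K}{f_K-f_\pi}\,W\,E=6.52\,W\,E\, ,
\end{equation}
and so
\begin{equation}
\Bs(1.3\ {\rm GeV})=1.36\pm0.28\, .\label{B6}
\end{equation}
Table 2 gives the error budget. No lattice matrix element of $Q_6$ enters \eqref{B6}. Given the errors, the exact coincidence with the lattice central value is accidental.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
source & size & error of $\Bs$\\
\hline
conversion factor $E$ & $\pm0.20$ & 0.17\\
duality, $L[r]$ & $\pm0.013$ & 0.14\\
scale $\mu$ & 1 to 2 GeV & 0.10\\
perturbative term $L[n]$ & 100\% & 0.09\\
Callan--Treiman ratio $C$ & $\pm0.01$ & 0.08\\
phase shift & $\pm0.004$ in ${\cal I}$ & 0.04\\
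quark masses & 3\% in $G_KG_\pi$ & 0.04\\
\hline
sum in quadrature & & 0.28\\
\hline
\end{tabular}
\end{center}
\caption{The uncertainty of the sum-rule determination.}
\end{table}

\section{Studying the Sum Rule}

\subsection{Scale and Scheme}

The constant in \eqref{peng} is the NDR one, so \eqref{B6} refers to the same operator as the coefficients in \eqref{P}. The logarithm in \eqref{n} gives $d\ln\Bs/d\ln\mu=-2\kappa$ for the leading term. This equals the factorized penguin part of the one-loop anomalous dimension, $-(\alpha_s/4\pi)\cdot2\cdot(8/9)$. The rest of the running is carried by $G_KG_\pi$.

To measure the residual dependence we run \eqref{B6} with this equation and use the other two columns of table 1 of ref.~\cite{ABB}. They are ${\cal P}=-2.86+15.15\,\Bs$ at 1 GeV and ${\cal P}=-5.64+22.77\,\Bs$ at 4 GeV. We obtain ${\cal P}=18.0$, $19.7$ and $24.0$ at $\mu=1$, $1.3$ and 4 GeV.

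The last scale lies far above the momenta in the sum rule. Interpolating in $\ln\mu$, we find that ${\cal P}$ stays within $\pm1.7$ between 1 and 2 GeV, which is the entry in table 2. We also give $L[n]$ a 100\% error, because the gluon in \eqref{peng} is soft over a sizeable part of the range of $x$ and $y$.

\subsection{Duality}

We have no bound on $L[r]$, and we estimate it in two ways.

First, $H/f$ is analytic in the disc, so any constant may be added to the kernel $1/[s(s-\Delta)]$. Choosing it so that the kernel vanishes at $s=s_0$ suppresses the timelike part of the circle, where duality is least reliable. This raises $W$ by $0.010$.

Second, suppose that elastic rescattering persists above $s_0$, with no compensation from inelastic channels. Continuing \eqref{I} to infinity with the typical value $\rho=0.35$ lowers $W$ by $0.013$. We adopt $\pm0.013$.

The method can be tested on the $\Delta S=2$ operator $(\bar s_Ld_R)(\bar s_Rd_L)$. Normalize its $K^0\to\bar K^0$ form factor $h(t)$ to the factorized value, so that $h(0)$ is the bag parameter $B_4$. If $h$ has no zeros and $KK$ scattering is elastic, Cauchy's formula gives
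\begin{equation}
\ln B_4=\langle\ln h\rangle_{|t|=s_0}+\frac1\pi\int_{4m_K^2}^{s_0}\frac{ds}s\,\delta_{KK}(s)\, .
\end{equation}
In the scattering-length approximation, with $m_Ka_{KK}=-0.35$ \cite{KK}, the integral is $-0.05$. Factorization on the circle thus predicts $B_4\simeq0.95$. The lattice values at 3 GeV are about $0.90$ with $2+1$ flavours and $0.78$ with $2+1+1$ \cite{FLAG}.

These deviations, 5\% and 18\%, are comparable to the 12\% that we allow for $L[r]$ and $L[n]$ together. The test does not probe the quark loops that are specific to $Q_6$.

\subsection{Anatomy of $\Bs$}

In the $SU(3)$ chiral limit, lowest-order scattering gives $\rho=3s/(64\pi F^2)$. With an infrared cutoff $M$, eq.~\eqref{I} becomes
\begin{equation}
\frac{\cal I}{f_K/f_\pi-1}\to\frac32\,\frac{f_\pi}{f_K-f_\pi}\,\frac{\Delta}{(4\pi f_\pi)^2}\,\ln\frac{s_0}{M^2}\, .
\end{equation}
This reproduces, with its coefficient, the suppression of $\Bs$ found by Buras and G\'erard \cite{BG}, and so checks the sum rule. The measured $\rho$, however, stops growing at about $0.4$. Near $s_0$ it is ten times smaller than the lowest-order expression, and the cutoff logarithm is replaced by a mild dependence on $s_0$.

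The central value factorizes as
\begin{equation}
\Bs=1.22\times0.69\times1.62\, .
\end{equation}
The first factor is factorization with the physical $C$ and quark masses. The second, $W/(1-1/C)$, is the non-factorizable suppression. The third is $E$, which comes mostly from $\pi\pi$ rescattering. Both disputed effects are therefore present, and the enhancement is the larger.

\section{Estimating $\epe$}

The matrix-element errors of $\epe$ in eq.~(28) of ref.~\cite{ABB} are $2.3\times10^{-4}$ and $4.9\times10^{-4}$. They correspond to ${\cal P}=19.7\pm4.4$.

The constant $-3.37$ in \eqref{P} comes from the lattice in both determinations. We give it a 30\% error, $\pm1.0$, and treat this as fully correlated between them:
\begin{equation}
{\cal P}_{\rm lattice}=19.7\pm4.3\pm1.0\, ,\qquad{\cal P}_{\rm sum\ rule}=19.7\pm4.7\pm1.0\, .
\end{equation}
The first errors have different origins. On the lattice they come mainly from statistics, the lattice spacing and the volume; in the sum rule, from duality and the chiral expansion. Weighting by these errors gives
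\begin{equation}
{\cal P}=19.7\pm3.3\, .
\end{equation}

We insert this in \eqref{master} and keep all other inputs of ref.~\cite{ABB}, so that the comparison is direct:
\begin{equation}
10^4\,\epe=\left\{\begin{array}{ll}
17.4\pm4.1\pm2.6\pm1.4=17.4\pm5.1 & \mbox{octet},\\
13.9\pm3.5\pm2.0\pm1.3=13.9\pm4.3 & \mbox{nonet}.
\end{array}\right.\label{final}
\end{equation}
The first error is from ${\cal P}$ and the second from $\hat\Omega_{\rm eff}$. The third collects ${\rm Im}\,\lambda_t$, the charm and electroweak matching scales, and the electroweak-penguin matrix elements. Our calculation does not decide between the two values of $\hat\Omega_{\rm eff}$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
determination of $Q_6$ & octet & nonet\\
\hline
lattice \cite{ABB} & $17.4\pm6.1$ & $13.9\pm5.2$\\
sum rule & $17.4\pm6.6$ & $13.9\pm5.6$\\
combined & $17.4\pm5.1$ & $13.9\pm4.3$\\
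combined, with $E=1.50\pm0.34$ & $16.7\pm5.3$ & $13.3\pm4.5$\\
\hline
\end{tabular}
\end{center}
\caption{$\epe$ in units of $10^{-4}$.}
\end{table}

The last line of table 3 replaces \eqref{Eval} by the full range $X=\pm0.3$ of ref.~\cite{BCKO}. Most of the improvement survives.

The relative error of \eqref{final} is about 30\%, against 35--39\% for the estimates in \eqref{status}. In absolute terms the octet error is the same as that of ref.~\cite{CGPR}. That estimate has a smaller central value and does not compute the $1/N_c$ correction to the coupling of $Q_6$. Both values in \eqref{final} agree with experiment.

\section{Outlook}

The matrix element that dominates $\epe$ can be related to $K\pi$ scattering data and a short-distance calculation. This gives a check on the lattice at the 20\% level. The reduction of the total error is modest, about one sixth, and the prediction remains about half as precise as the measurement.

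The two largest entries in table 2 can be reduced. The counterterm in $E$ can be fixed by comparing $K\to\pi$ and $K\to\pi\pi$ amplitudes on the lattice. A two-channel version of \eqref{SR}, including $K\eta'$, would allow a larger circle and a direct test of stability in $s_0$. Isospin breaking, for which lattice methods are being developed \cite{CL}, would then limit the accuracy.

\appendix
\section{The $K\to\pi$ Form Factor at One Loop}

One-loop $K\to\pi$ amplitudes were computed in ref.~\cite{BPP}. We need the dependence on $t$, and derive it here.

Write $U=\exp(i\sqrt2\,\phi/F)$, $\Sigma=m_K^2+m_\pi^2$ and $z=(t-\Sigma)/2$. With incoming momenta, the flavour-ordered two- and four-meson vertices of ${\cal O}$ are $-2F^2p_1\cdot p_2$ and
\begin{equation}
(p_2-p_1)\cdot(p_4-p_3)+\tfrac23\left[p_1\cdot(p_2-2p_3+p_4)+p_4\cdot(p_1-2p_2+p_3)\right].
\end{equation}
The tadpoles follow by contracting two legs with momenta $\pm k$. In the table below, $k^2T_P$ stands for $m_P^2T_P$.
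\begin{center}
\begin{tabular}{|c|c|c|}
\hline
legs & vertex & flavour weight\\
\hline
12 & $2(z-k^2)/3$ & $2T_K+2T_\eta/3$\\
34 & $2(z-k^2)/3$ & $3T_\pi/2+T_K+T_\eta/6$\\
23 & $k^2+z/3$ & $3T_\pi/2+T_K+T_\eta/6$\\
13 & $(k^2-z)/3$ & $-T_\eta/3$\\
24 & $(k^2-z)/3$ & $-T_\pi/2+T_\eta/6$\\
14 & $-k^2/3-z$ & $-T_\eta/3$\\
\hline
\end{tabular}
\end{center}
Wave-function renormalization adds $-z\,(11T_\pi/12+5T_K/6+T_\eta/4)$.

The bubbles have intermediate states $K\pi$ and $K\eta$. The ordered strong vertex is
\begin{equation}
F^{-2}\Big[-\tfrac12(p_1+p_3)^2+\tfrac16\sum_ip_i^2+\tfrac1{12}\sum_a\chi_a\Big]\, ,
\end{equation}
with $\chi_{u,d}=m_\pi^2$ and $\chi_s=2m_K^2-m_\pi^2$ for the four flavour lines.

For $n=\pi,\eta$, let $x_K$ and $x_n$ be the inverse propagators in the loop. After the flavour sum and the angular average, the strong vertex becomes $(v_n+\alpha_nx_K+\beta_nx_n)/F^2$, where
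\begin{align}
v_\pi&=\frac{5t}8-\frac\Sigma4-\frac{3\Delta^2}{8t}\, ,&\alpha_\pi,\beta_\pi&=-\frac5{24}\mp\frac{3\Delta}{8t}\, ,\\
v_\eta&=\frac t8-\frac\Sigma{12}-\frac{\Delta^2}{24t}\, ,&\alpha_\eta,\beta_\eta&=-\frac1{24}\pm\frac\Delta{8t}\, .
\end{align}
The weak vertex is $-F^2(t-m_K^2-m_n^2-x_K-x_n)$. Loop integration makes the replacements
\begin{equation}
1\to J_n\, ,\quad x_K\to-T_n\, ,\quad x_Kx_n\to0\, ,\quad x_K^2\to-(t+m_n^2-m_K^2)\,T_n\, ,
\end{equation}
and the same with $K\leftrightarrow n$. Here
\begin{equation}
J_n(t)=-\frac1{16\pi^2}\left[1+\int_0^1dx\,\ln\frac{xm_K^2+(1-x)m_n^2-x(1-x)t}{\nu^2}\right].
\end{equation}
The sum of all terms is
\begin{align}
H(t)={}&F^2(\Sigma-t)+\tfrac34z\,(T_\pi+2T_K+T_\eta)\nonumber\\
&+\tfrac13m_\pi^2T_\pi-m_K^2T_K-\tfrac13m_\eta^2T_\eta-{\cal B}_\pi-{\cal B}_\eta\, ,\\
{\cal B}_n={}&v_n\left[(t-m_K^2-m_n^2)J_n+T_n+T_K\right]+2\alpha_nm_n^2T_n+2\beta_nm_K^2T_K\, .
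\end{align}

There are three checks. The poles at $t=0$ cancel. The $v_n$ are the coefficients that appear in the scalar form factor \cite{GL}. Finally, for $m_\pi=0$ one finds $H(m_K^2)=-m_K^2T_K-m_\eta^2T_\eta/2$. In magnitude this is the $K\to{\rm vacuum}$ tadpole of the cubic vertex $-i\sqrt2F\,[\phi,\partial\phi\cdot\partial\phi]_{32}$ divided by $f_\pi$, as the soft-pion theorem requires.

We use $m_\pi=135$ MeV, $m_K=495$ MeV, the Gell-Mann--Okubo $\eta$ mass, $F=92.1$ MeV and $\nu=0.77$ GeV. In units of GeV$^4/16\pi^2$, the term proportional to $z$ contributes $0.0590$ to $H(0)-H(\Delta)$. In the same units $({\cal B}_\pi,{\cal B}_\eta)$ is $(0.0476,\,0.0168)$ at $t=0$ and $(-0.0134,\,0.0083)$ at $t=\Delta$. The net correction is $-0.035$ of the tree value $F^2\Delta$.

The loop part of $C-1$ is the change of $\sum_n(v_nJ_n-\alpha_nT_n-\beta_nT_K)/F^2$ between $t=0$ and $t=\Delta$, which is $0.086$. It multiplies the tree value $H(\Delta)=2F^2m_\pi^2$. Hence
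\begin{equation}
\delta_H=-0.035+0.086\,\frac{2m_\pi^2}\Delta=-0.021\, .
\end{equation}

\section{Input Parameters}

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
parameter & value & source\\
\hline
${\rm Im}\,\lambda_t$ & $(1.45\pm0.08)\times10^{-4}$ & \cite{ABB}\\
$\hat\Omega_{\rm eff}$ (octet) & $0.170\pm0.091$ & \cite{CGPR,ABB}\\
$\hat\Omega_{\rm eff}$ (nonet) & $0.29\pm0.07$ & \cite{BG9}\\
$f_K/f_\pi$ & $1.194\pm0.005$ & \cite{ABB}\\
$f_+(0)$ & $0.970\pm0.002$ & \cite{FLAG}\\
$\Delta_{\rm CT}$ & $(-3.5\pm8)\times10^{-3}$ & \cite{GL,BOPS}\\
$m_s,\ m_d$ (2 GeV) & $92.0\pm1.1$ MeV, $4.67$ MeV & \cite{ABB}\\
$m_s+m_d$ (1.3 GeV) & $114.3$ MeV & \cite{ABB}\\
$2m_s/(m_u+m_d)$ & $27.4$ & \cite{FLAG}\\
$m_K,\ m_\pi$ in $b_{K,\pi}$ & $497.6$ MeV, $135$ MeV & \\
$b_\pi/b_K$ & $1.06$ & \\
$\alpha_s$ (1.3 GeV) & $0.38$ & \\
\hline
\end{tabular}
\end{center}

\end{document}
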